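\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\weakstar}{\stackrel{\ast}{\rightharpoonup}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A Short Proof of the Large Box Limit for Solvation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ginster and Gladbach determined the $\Gamma$-limit of a sharp interface solvation energy when the number of charged molecules and the size of their container both diverge. If the solvent contains ions, the limit is a purely local self-energy. This paper gives a short proof of that screening theorem from two elementary properties of the electric potential: its optimality inequality and a truncation estimate. No minimax theorem, comparison principle or Green's function is used, and the growth conditions on the ionic term are removed. The same arguments yield the three limit theorems for a solvent without ions.
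\end{abstract}

\section{Introduction}

In the implicit solvent model of Dzubiella, Swanson, and McCammon \cite{DSM}, in the sharp interface form studied by Dai, Li, and Lu \cite{DLL}, a family of charged molecules in a container $\Omega\subseteq\R^3$ has the free energy
\[
\beta\int_\Omega(1-u)\,dx+\gamma|Du|(\Omega)+\int_\Omega uU\,dx
+\max_{\psi\in H_0^1(\Omega)}\int_\Omega\Big(q\psi-\frac{\eps(u)}2|\nabla\psi|^2-uB(\psi)\Big)dx .
\]
Here $u$ is the indicator function of the solvent, while $U$ and $q$ are the total Lennard-Jones potential and charge density of the molecules. The last term is the Poisson--Boltzmann energy. Mobile ions enter through $B$. For a neutral electrolyte $B(s)=\sum_k b_k(e^{-p_ks}-1)$, with $b_k>0$, $p_k\ne0$ and $\sum_kb_kp_k=0$.

Ginster and Gladbach \cite{GG} let the number of molecules and the size of the container tend to infinity. Their principal result is that the ions screen all long-range interactions, so that the limit is local. For $B=0$ they find three regimes, in which the local energy competes with a Coulomb energy.

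The only proof of the screening theorem known to us is theirs. It begins with a minimax theorem. It then shows that the self-energy is subadditive, using a comparison principle and Green's function bounds for operators with measurable coefficients. An Euler--Lagrange inclusion and two growth conditions on $B$ provide the estimates needed to localize the potential in a grid of small cubes. For $B=0$ the localization is done again by a different method, based on pair interactions.

The proof given here needs none of these steps. For the lower bound we cut out one macroscopic cube at a time. The potentials of the two parts are glued and inserted into the \emph{optimality inequality} of the whole system, where the gradient of the cut-off appears only linearly. Lowering the potentials by a small constant makes this error negligible. The argument is the same with and without ions. For the upper bound, one cell estimate serves all regimes. Subadditivity of the self-energy is never used and comes out as a corollary.

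The limit theorems and the formula for the self-energy are due to \cite{GG}. From that paper we also keep the filling of regions with solvent, the recovery by lattices of clusters, and the test functions for the critical and supercritical lower bounds (compare \cite{GLP} for dislocations). Choosing a cut by averaging, as is also done in \cite{GG}, is De Giorgi's slicing argument (see \cite{DM}, and \cite{CLY} for Coulomb systems). The optimality inequality is standard convex analysis \cite[Chapter II]{ET}. The truncation estimate comes from the theory of elliptic equations with $L^1$ data \cite{BG,B6}, and replacing a function by a local mean around each inclusion is familiar from perforated domains \cite{AB}. Our contribution is the way these tools are combined, above all in Proposition \ref{prop:cut}.

\subsection{Setting of the Problem}

Fix a number $N$ of species, a constant $M\ge1$, and compactly supported charge profiles $\phi_1,\dots,\phi_N\in L^\infty(\R^3)$. For $r>0$ and open $G\subseteq\R^3$, let $\A_r(G)$ consist of the finite, possibly empty, sums $\rho=\sum_je_{i_j}\delta_{x_j}$ with $x_j\in G$ and $|\rho(B_r(x))|\le M$ for all $x\in G$. Here $e_1,\dots,e_N$ is the standard basis of $\R^N$. Put
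\[
Q_r\rho=\sum_jr^{-3}\phi_{i_j}\Big(\frac{\cdot-x_j}r\Big),\qquad
U_{r,\rho}=\sum_jU^{i_j}_{LJ}\Big(\frac{\cdot-x_j}r\Big).
\]
(It makes no difference below whether repeated molecules are counted with multiplicity in $U_{r,\rho}$.) For any Radon measure $\rho=(\rho^i)_{i=1}^N$ let $Q_0\rho=\sum_i(\int\phi_i\,dx)\rho^i$, and write $\rho\ge0$ if all $\rho^i$ are nonnegative.

Let $H_0^1(G)\subseteq L^6(G)$ be the completion of $C_c^\infty(G)$ in the norm $\|\nabla\cdot\|_2$, and let $H^{-1}(G)$ be its dual. Functions in $H_0^1(G)$ are extended by zero. For $\rho\in\A_r(G)$ and measurable $u:G\to\{0,1\}$ define
\begin{align*}
E_r^{el}(\rho,u;G)&=\sup_{\psi\in H_0^1(G)}\int_G\Big(Q_r\rho\,\psi-\frac{\eps(u)}{2r}|\nabla\psi|^2-\frac{u}{r^3}B(\psi)\Big)dx,\\
E_r(\rho,u;G)&=a|\rho|(G)+\frac1{r^3}\int_G\big(\beta(1-u)+uU_{r,\rho}\big)\,dx+\frac\gamma{r^2}|Du|(G)+E_r^{el}(\rho,u;G).
\end{align*}
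Set $E_r(\rho;G)=\inf_uE_r(\rho,u;G)$ for $\rho\in\A_r(G)$, and $E_r(\rho;G)=+\infty$ for all other measures. We abbreviate $E_r(\rho)=E_r(\rho;\Omega)$. The standing assumptions are:
\begin{itemize}
\item[(L)] $\Omega\subseteq\R^3$ is open and has Lipschitz boundary.
\item[(A1)] $\eps(1)\ge\eps(0)>0$, $\beta>0$, $\gamma\ge0$ and $a\in\R$.
\item[(A2)] Each $U^i_{LJ}$ is nonpositive outside a ball, is integrable outside every neighborhood of $0$, and has integrable negative part.
\end{itemize}
By (A2) we may fix $a_0$ such that $\int U_{1,\rho}^-\,dx\le a_0|\rho|(\R^3)$ for all configurations $\rho$. The requirement in \cite{GG} that $a$ be large will be used in the following form, which holds whenever $a>a_0$:
\begin{itemize}
\item[(C)] There is $c_0>0$ such that $E_r(\rho;G)\ge c_0|\rho|(G)$ for $G\in\{\Omega,\R^3\}$, all $\rho$ and all small $r$.
\end{itemize}
The ionic term satisfies one of two conditions:
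\begin{itemize}
\item[(B0)] $B=0$.
\item[(B+)] $B:\R\to\R$ is convex, $B(0)=0$, and $B(s)>0$ for $s\ne0$.
\end{itemize}
In \cite{GG}, a nonzero $B$ is assumed to be strictly convex with minimum $B(0)=0$, which already implies (B+). It is also assumed there that $B(s)\ge cs^2-1/c$ and that $ps\ge(1+c)B(s)$ for $p\in\partial B(s)$. We need neither inequality.

\subsection{Heuristics and Scaling}

This subsection only motivates the proofs. In molecular units the container has size $1/r$, and it holds about $\alpha$ molecules. The potential exceeds a fixed small level $t$ on a set of volume at most about $\lambda^3$. With ions $\lambda=\alpha^{1/3}$, because each unit volume of solvent with $|\psi|>t$ carries a definite amount of countercharge. Without ions $\lambda=\alpha$, by Coulomb's law. Thus the conditions $\alpha r^3\to0$ and $\alpha r\to0$ below both say that $\lambda\ll1/r$.

Now cut the system along the best of $H$ parallel shells of unit thickness. On this shell, the field of the uncut system has squared $L^2$-norm about $\alpha/H$. The potentials of the two parts, lowered by $t$, have squared $L^2$-norm at most about $\lambda\alpha$ there. Estimating the energy of the glued potential would cost the second quantity, which is too much. The optimality inequality costs only the geometric mean $\alpha\sqrt{\lambda/H}$, and there is room to take $\lambda\ll H\ll1/r$.

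\subsection{Main Results}

Throughout, $r\to0$ and $\alpha=\alpha(r)\to\infty$. All $\Gamma$-limits refer to the vague convergence $\rho_r/\alpha\weakstar\rho$ of $\R^N$-valued measures on $\Omega$. The theorems are numbered as in \cite{GG}. The first is the screening theorem, proved in Section \ref{sec:B}.

\begin{theorem}\label{thm:B}
Assume \textup{(B+)}, \textup{(C)} and $\alpha r^3\to0$. Then $E_r/\alpha$ $\Gamma$-converges to
\[
E_0(\rho)=\begin{cases}\displaystyle\int_\Omega\varphi\Big(\frac{d\rho}{d|\rho|}\Big)\,d|\rho|&\text{if }\rho\ge0,\\ +\infty&\text{otherwise.}\end{cases}
\]
The self-energy $\varphi$, defined in \eqref{eq:phi}, is positively $1$-homogeneous and subadditive.
\end{theorem}

The case $B=0$ is treated in Section \ref{sec:noB}. In the subcritical regime the limit is again local.

\begin{theorem}\label{thm:sub}
The conclusions of Theorem \ref{thm:B} also hold under \textup{(B0)}, \textup{(C)} and $\alpha r\to0$.
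\end{theorem}

For the critical regime choose $\delta_r$ with $\delta_r/r\to\infty$ and $\alpha\delta_r^3\to0$. Let $\tilde E_r=E_r$ on configurations whose molecules have distance at least $2\delta_r$ from each other and at least $\delta_r$ from $\partial\Omega$. Let $\tilde E_r=+\infty$ otherwise.

\begin{theorem}\label{thm:crit}
Assume \textup{(B0)}, $\alpha r\to\kappa\in(0,\infty)$, and $\omega_i:=E_1(e_i\delta_0;\R^3)>0$ for all $i$. Then $\tilde E_r/\alpha$ $\Gamma$-converges to
\[
E^{crit}(\rho)=\begin{cases}\displaystyle\sum_{i=1}^N\omega_i\rho^i(\Omega)+\frac\kappa{2\eps(1)}\|Q_0\rho\|_{H^{-1}}^2&\text{if }\rho\ge0\text{ and }Q_0\rho\in H^{-1}(\Omega),\\ +\infty&\text{otherwise.}\end{cases}
\]
If $\tilde E_r(\rho_r)\le C\alpha$, then $\rho_r/\alpha$ is vaguely precompact and $Q_r\rho_r/\alpha$ is weakly precompact in $H^{-1}(\Omega)$.
\end{theorem}

In the supercritical regime only the Coulomb energy survives.

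\begin{theorem}\label{thm:super}
Assume \textup{(B0)}, $a\ge a_0$, $\alpha r\to\infty$ and $\alpha r^3\to0$.
\begin{itemize}
\item[(i)] If $E_r(\rho_r)\le C\alpha^2r$, then $Q_r\rho_r/\alpha$ is weakly precompact in $H^{-1}(\Omega)$.
\item[(ii)] If $Q_r\rho_r/\alpha\rightharpoonup g$ in $H^{-1}(\Omega)$, then $\liminf E_r(\rho_r)/(\alpha^2r)\ge\frac1{2\eps(1)}\|g\|_{H^{-1}}^2$.
\item[(iii)] Suppose that both signs occur among the net charges $\int\phi_i\,dx$. Then for every $g\in H^{-1}(\Omega)$ there are $\rho_r$ with $Q_r\rho_r/\alpha\to g$ in $H^{-1}(\Omega)$ and $\limsup E_r(\rho_r)/(\alpha^2r)\le\frac1{2\eps(1)}\|g\|_{H^{-1}}^2$.
\end{itemize}
\end{theorem}

\begin{remark}
We have made explicit some hypotheses that \cite{GG} uses in its proofs. The sign condition in (iii) is used in the recovery construction there; if all $\phi_i\ge0$, only $g\ge0$ can be reached. Integrability of $(U_{LJ}^i)^-$ and the choice $a>a_0$ appear in the proof of \cite[Lemma 2.4]{GG}, and coercivity on $\Omega$ is assumed in \cite[Proposition 4.1]{GG}.

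Coercivity on $\R^3$ alone would not suffice. Let $\Omega$ be a half-space, $N=M=1$, $B(s)=s^2$, $0\le\phi_1\not\equiv0$ and $U_{LJ}^1<0$, so that $u\equiv1$ is optimal. Let $\El_0$ be the electrical energy of one molecule in $\R^3$, and take $a=2\|U_{LJ}^1\|_1-\El_0$. Like charges repel, so the energy on $\R^3$ is coercive. But if $\|U_{LJ}^1\|_1$ is small, a molecule at distance $r$ from $\partial\Omega$ has negative energy. Many such molecules, placed far apart, make the lower limit at $\rho=0$ equal to $-\infty$.
\end{remark}

\section{Preliminaries and the Self-Energy}

The blow-up $x\mapsto x/r$ turns $E_r(\cdot\,;G)$ into $E_1(\cdot\,;G/r)$, term by term. We therefore work with $r=1$ in this section and omit the index. Write
\[
P(u;X)=\beta\int_X(1-u)\,dx+\gamma|Du|(X),\qquad
W(u,\zeta;X)=\int_X\Big(\frac{\eps(u)}2|\nabla\zeta|^2+uB(\zeta)\Big)dx .
\]
Since $W$ is nondecreasing in $u$, the electrical energy is nonincreasing in $u$. Sobolev's inequality gives $0\le E^{el}(\rho,u;G)\le C\|Q\rho\|_{6/5}^2$. For $\rho\in\A(G)$, the function $\bar q=\sum_j|\phi_{i_j}|(\cdot-x_j)$ is bounded in terms of $M$ and the $\phi_i$. This and the definition of $a_0$ give
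\begin{equation}\label{eq:basic}
\|\bar q\|_1+\|\bar q\|_2^2\le C|\rho|(G),\qquad
P(u;G)+E^{el}(\rho,u;G)\le E(\rho,u;G)+(a_0-a)|\rho|(G).
\end{equation}
Constants $C$ never depend on $r$. They depend on the small parameters $t$ and $\eta$ only when a subscript says so.

\subsection{The Electric Potential}

For $t\ge0$ let $S_t(s)=\operatorname{sign}(s)(|s|-t)^+$ and $T_t(s)=s-S_t(s)$. Set
\[
\lambda(n)=n^{1/3}\ \text{ under (B+)},\qquad \lambda(n)=n\ \text{ under (B0)}.
\]

\begin{lemma}\label{lem:pot}
Let $\rho\in\A(G)$, $q=Q\rho$, $u:G\to\{0,1\}$ and $\El=E^{el}(\rho,u;G)$. The functional $J(\zeta)=\int_Gq\zeta\,dx-W(u,\zeta;G)$ has a maximizer $\psi\in H_0^1(G)$, called the potential. With $\sigma=\eps(u)\nabla\psi$,
\begin{equation}\label{eq:opt}
\El\ge\int_G\Big(q\zeta-\sigma\cdot\nabla\zeta+\frac{|\sigma|^2}{2\eps(u)}-uB(\zeta)\Big)dx\qquad\text{for all }\zeta\in H_0^1(G).
\end{equation}
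In particular $\|\sigma\|_2^2+\|\nabla\psi\|_2^2\le C\El$. If $|\rho|(G)+\int_G(1-u)\,dx\le n$ and $t>0$, then
\begin{equation}\label{eq:trunc}
J(S_t\psi)\ge\El-Ctn,\qquad \|S_t\psi\|_2\le C_t\lambda(n)\|\nabla\psi\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
The functional $-J$ is coercive and weakly lower semicontinuous, so $\psi$ exists. For \eqref{eq:opt} we may assume that $uB(\zeta)$ is integrable. By convexity of $B$, for $0<\tau<1$,
\[
0\ge\frac{J(\psi+\tau(\zeta-\psi))-J(\psi)}\tau
\ge\int_G\Big(q(\zeta-\psi)-\sigma\cdot\nabla(\zeta-\psi)-uB(\zeta)+uB(\psi)\Big)dx-O(\tau).
\]
Let $\tau\to0$ and use $\sigma\cdot\nabla\psi=\frac{\eps(u)}2|\nabla\psi|^2+\frac{|\sigma|^2}{2\eps(u)}$. This proves \eqref{eq:opt}, and $\zeta=0$ gives the gradient bound.

The gradients of $S_t\psi$ and $T_t\psi$ live on disjoint sets. Moreover $B(s)\ge B(S_ts)+B(T_ts)$, since $B$ is convex, $B(0)=0$, and both arguments have the same sign. Hence
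\[
\El\ge J(S_t\psi)\ge\El-t\|q\|_1+W(u,T_t\psi;G).
\]
This gives the first part of \eqref{eq:trunc}, and also $W(u,T_t\psi;G)\le Ctn$. Let $V$ be the volume of $\{|\psi|>t\}$, a set on which $|T_t\psi|=t$. Under (B+) we get $V\le n+Ctn/\min B(\pm t)$. Under (B0), Sobolev's inequality gives $t^2V^{1/3}\le Ctn$. In both cases $V^{1/3}\le C_t\lambda(n)$. Finally $\|S_t\psi\|_2\le V^{1/3}\|\psi\|_6\le CV^{1/3}\|\nabla\psi\|_2$.
\end{proof}

We also recall the logarithmic cut-off. For $0<R'<L$ let $\chi$ equal $1$ on $B_{R'}$, $0$ outside $B_L$, and $\log(L/|x|)/\log(L/R')$ in between. Then $\|\nabla\chi\|_3^3=4\pi/\log^2(L/R')$. Given $R'$ and $\eta\in(0,1)$, we choose $L$ such that $\|\nabla\chi\|_3\le\eta$. H\"older's inequality and $B(\chi\zeta)\le B(\zeta)$ then yield
\begin{equation}\label{eq:log}
W(u,\chi\zeta;B_L)\le W(u,\zeta;B_L)+C\eta\big(\|\nabla\zeta\|_{L^2(B_L)}^2+\|\zeta\|_{L^6(B_L)}^2\big)\qquad\text{for }\zeta\in H^1(B_L).
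\end{equation}

\subsection{Filling with Solvent}\label{sec:fill}

Fix $R\ge1$ such that $\phi_i=0$ and $U_{LJ}^i\le0$ outside $B_R$ for all $i$. Let $K_s$ be the open cube of side $2s$ around a given center. Suppose $K_s\Subset G$ and $P(u;G)<\infty$. Let $u_s^{in}$ equal $u$ on $K_s$ and $1$ on $\R^3\setminus K_s$. Let $u_s^{out}$ equal $1$ on $K_s$ and $u$ on $G\setminus K_s$. For almost every $s$, the gluing formula for $BV$ functions \cite[Theorem 3.84]{AFP} reads
\begin{equation}\label{eq:fill}
P(u_s^{in};\R^3)=P(u;K_s)+\gamma h(s),\qquad P(u_s^{out};G)=P(u;G\setminus K_s)+\gamma h(s),
\end{equation}
where $h(s)=\int_{\partial K_s}(1-u)\,d\mathcal H^2$. We only use such values of $s$. By Fubini's theorem, $\int_0^sh=\int_{K_s}(1-u)\,dx$. The choice of $R$ gives the following rule, in which $\R^3\setminus G$ initially counts as free of solvent:
\begin{itemize}
\item[(F)] Adding solvent at distance at least $R$ from a molecule does not increase its Lennard-Jones energy.
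\end{itemize}
For $G=\R^3$ we have $\liminf h(s)=0$ as $s\to\infty$ through the permitted values. Replacing $u$ by $u_s^{in}$ thus shows that the infimum $E(\rho;\R^3)$ may be restricted to functions $u$ that equal $1$ outside a bounded set. This infimum is finite for $\rho\in\A(\R^3)$: take $u=0$ exactly on a large ball.

\subsection{The Limit Energy}

\begin{definition}
As in \cite{GG}, the self-energy of $\xi\in\R^N$ is
\begin{equation}\label{eq:phi}
\varphi(\xi)=\inf\Big\{\liminf_{k\to\infty}\frac{E(\mu_k;\R^3)}{z_k}:\ \mu_k\in\A(\R^3),\ z_k>0,\ \frac{\mu_k(\R^3)}{z_k}\to\xi\Big\}.
\end{equation}
\end{definition}

Assume (C). Then $\varphi(\xi)$ is the least $\tau$ such that $(\xi,\tau)$ lies in the closure of the cone
\[
\mathcal C=\big\{z^{-1}\big(\mu(\R^3),E(\mu;\R^3)\big):\ \mu\in\A(\R^3),\ z>0\big\},
\]
and $\varphi(\xi)=+\infty$ if there is no such $\tau$. Consequently $\varphi$ is lower semicontinuous and positively $1$-homogeneous, with $\varphi(0)=0$ and $\varphi(\xi)\ge c_0|\xi|$.

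\section{The Screened Regime}\label{sec:B}

In this section we prove Theorem \ref{thm:B}, beginning with the upper bound. Fix clusters $\mu_1,\dots,\mu_m\in\A_1(\R^3)$ and nonnegative densities $f_1,\dots,f_m\in C_c(\Omega)$, and put
\begin{equation}\label{eq:simple}
\rho=\sum_l\mu_l(\R^3)f_l\,dx,\qquad \Lambda=\sum_lE(\mu_l;\R^3)\int_\Omega f_l\,dx .
\end{equation}
Choose $\Theta>\|\sum_lf_l\|_\infty$ and tile $\R^3$ by cubic cells of volume $1/(\Theta\alpha)$. Group the cells into cubic blocks whose diameter tends to zero while the number of cells per block tends to infinity. In each block $X$, assign $\lfloor\alpha\int_Xf_l\rfloor$ cells to each $l$; the choice of $\Theta$ leaves enough cells. Put a copy of $\mu_l$, dilated by $r$, at the center of every cell assigned to $l$, and call the result $\rho_r$.

There are $\alpha\int f_l+o(\alpha)$ copies of $\mu_l$, and $\rho_r/\alpha\weakstar\rho$. For small $r$ the occupied cells lie in a fixed compact subset of $\Omega$. Since $\alpha r^3\to0$, the cells are much larger than $r$, so $\rho_r\in\A_r(\Omega)$.

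\begin{proposition}\label{prop:up}
Assume \textup{(B+)} and $\alpha r^3\to0$. Then $\limsup E_r(\rho_r)/\alpha\le\Lambda$.
\end{proposition}

\begin{proof}
Blow up to $G=\Omega/r$. The occupied cells become cubes $Y_j$ with centers $y_j$ and side $\ell\to\infty$. Fix a small $\eta>0$. Choose functions $v_l$, equal to $1$ outside a bounded set, with $E(\mu_l,v_l;\R^3)\le E(\mu_l;\R^3)+\eta$. Take $R'$ so large that outside $B_{R'}$ we have $v_l=1$, $Q\mu_l=0$ and $U_{\mu_l}\le0$, and that $\int_{\R^3\setminus B_{R'}}|U_{\mu_l}|\le\eta$. Let $\chi$ and $L$ be as in \eqref{eq:log}, and put $\chi_j=\chi(\cdot-y_j)$.

Let $u$ be the appropriate translate of $v_l$ on each $Y_j$, and $1$ elsewhere. Let $\El$ and $\psi$ be the electrical energy and the potential of the whole system. For the copy of $\mu_l$ in $Y_j$, let $q_j$ be its charge density and $\El_j=E^{el}(\mu_l,v_l;\R^3)\le C$. The nonelectrical terms exceed their sums over the copies by at most $\eta$ per copy, which accounts for the Lennard-Jones tails. Hence
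\begin{equation}\label{eq:up1}
E_r(\rho_r)\le\alpha\Lambda+\El-\sum_j\El_j+C\eta\alpha+o(\alpha).
\end{equation}

Let $c_j$ be the mean of $\psi$ over $Y_j'=Y_j\setminus B_L(y_j)$, a set which fills at least half of $Y_j$ for small $r$. The function $\zeta_j=S_{|c_j|}\psi$ satisfies
\begin{equation}\label{eq:zeta}
|\zeta_j|\le|\psi-c_j|,\qquad|\nabla\zeta_j|\le|\nabla\psi|,\qquad B(\zeta_j)\le B(\psi).
\end{equation}
The scale-invariant Sobolev--Poincar\'e inequality gives $\|\zeta_j\|_{L^6(Y_j)}\le C\|\nabla\psi\|_{L^2(Y_j)}$. Testing $\El_j$ with $\chi_j\zeta_j$ and using \eqref{eq:log}, we obtain
\[
\int q_j\zeta_j\,dx\le\El_j+W(u,\psi;B_L(y_j))+C\eta\int_{Y_j}|\nabla\psi|^2\,dx .
\]
Sum over $j$ and recall that $\|\nabla\psi\|_2^2\le C\El$. With $G'=G\setminus\bigcup_jB_L(y_j)$, the result is
\begin{equation}\label{eq:up2}
\El-\sum_j\El_j\le C\eta\El+\Rem,\qquad \Rem:=\sum_j\int q_j(\psi-\zeta_j)\,dx-W(1,\psi;G').
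\end{equation}

Only now do we use (B+). Since $|\psi-\zeta_j|\le|c_j|$, Jensen's inequality on $Y_j'$ gives
\[
\Rem\le\sum_j\Big(C|c_j|-\frac{\ell^3}2B(c_j)\Big).
\]
Fix $t>0$. By convexity, $B(c)\ge|c|\min B(\pm t)/t$ for $|c|\ge t$. As $\ell\to\infty$, every summand is at most $Ct$ for small $r$. Thus $\Rem\le o(\alpha)$, and \eqref{eq:up2} gives $\El\le C\alpha$. Insert \eqref{eq:up2} into \eqref{eq:up1}, and let $r\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the $\Gamma$-$\limsup$]
We may assume $E_0(\rho)<\infty$, so that $\rho\ge0$ is finite. Let $\theta=d\rho/d|\rho|$. The map $(\theta,\varphi(\theta))$ is $|\rho|$-integrable and takes values in $\overline{\mathcal C}$. It is therefore an $L^1(|\rho|)$-limit of simple functions with values in $\mathcal C$. So for each $\eta>0$ there are finitely many clusters $\mu_l$ and finite scalar measures $\nu_l\ge0$ with
\[
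\Big|\rho-\sum_l\mu_l(\R^3)\nu_l\Big|(\Omega)\le\eta,\qquad\sum_lE(\mu_l;\R^3)\,\nu_l(\Omega)\le E_0(\rho)+\eta .
\]
By restriction to compact sets and mollification, each $\nu_l$ is approximated, vaguely and in total mass, by densities $0\le f_l\in C_c(\Omega)$. Proposition \ref{prop:up} applies to these. Vague convergence of nonnegative measures is metrizable, so a diagonal argument gives a recovery sequence.
\end{proof}

The lower bound rests on the next proposition, which holds under either (B+) or (B0).

\begin{proposition}[Cutting out a cube]\label{prop:cut}
Assume \textup{(C)} and $r\lambda(\alpha)\to0$. Let $E_r(\rho_r)\le C\alpha$, and let $A\Subset\Omega$ be an open cube. Then there are concentric open cubes $A_r\subseteq A$, whose sides converge to that of $A$, such that
\[
E_r(\rho_r|_{A_r};\R^3)+E_r(\rho_r|_{\Omega\setminus A_r})\le E_r(\rho_r)+o(\alpha).
\]
\end{proposition}

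\begin{proof}
Blow up to $G=\Omega/r$, call the configuration $\rho$, and write $A/r=K_b$. Choose $u$ with $E(\rho,u;G)\le E_r(\rho_r)+1$, and let $q,\El,\sigma$ be as in Lemma \ref{lem:pot}. By (C) and \eqref{eq:basic},
\[
|\rho|(G)+P(u;G)+\El+\|\bar q\|_2^2+\|\sigma\|_2^2\le C\alpha .
\]
Put $\lambda=\lambda(\alpha)$ and $H=\sqrt{\lambda/r}$. Then $H\to\infty$ and $\lambda/H=rH\to0$.

\emph{Step 1: Choice of the cut.} Any point lies in the shell $\Sigma_s=K_{s+R}\setminus K_{s-R}$ only for an interval of values $s$ of length at most $2R$. By averaging, there is $s\in(b-H,b)$ such that \eqref{eq:fill} holds at $s\pm R$ and
\begin{equation}\label{eq:shell}
\int_{\Sigma_s}(\bar q+|\sigma|)^2\,dx+P(u;\Sigma_s)+h(s-R)+h(s+R)\le\frac{C\alpha}H .
\end{equation}
Set $A_r=rK_s$ and consider the two systems
\[
(\rho_1,u_1,G_1)=(\rho|_{K_s},u_{s+R}^{in},\R^3),\qquad(\rho_2,u_2,G_2)=(\rho|_{G\setminus K_s},u_{s-R}^{out},G).
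\]
For small $r$ we have $K_{s+R}\Subset G$, so both are admissible. By \eqref{eq:fill}, (F) and \eqref{eq:shell}, their nonelectrical energies add up to at most that of $(\rho,u)$ plus $C\alpha/H$. Let $q_k,\El_k,\psi_k$, $k=1,2$, be their charge densities, electrical energies and potentials. It remains to prove $\El_1+\El_2\le\El+o(\alpha)$.

\emph{Step 2: Gluing the potentials.} Take a Lipschitz function $0\le\chi_1\le1$ that equals $1$ on $K_{s-R}$, vanishes outside $K_{s+R}$, and satisfies $|\nabla\chi_1|\le1$. Let $\chi_2=1-\chi_1$. Fix $t>0$, put $\zeta_k=S_t\psi_k$, and insert $\zeta=\chi_1\zeta_1+\chi_2\zeta_2\in H_0^1(G)$ into \eqref{eq:opt}. Convexity gives
\[
B(\zeta)\le\sum_k\chi_kB(\zeta_k),\qquad \sigma\cdot\nabla\zeta_k-\frac{|\sigma|^2}{2\eps(u)}\le\frac{\eps(u)}2|\nabla\zeta_k|^2 .
\]
Since $u=u_k$ wherever $\chi_k>0$, it follows that
\[
\El\ge\sum_k\Big(\int_G(\chi_kq-\sigma\cdot\nabla\chi_k)\,\zeta_k\,dx-W(u_k,\zeta_k;G_k)\Big).
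\]
The function $\chi_1q-q_1=\chi_1q_2-\chi_2q_1=q_2-\chi_2q$ vanishes outside $\Sigma_s$ and is bounded in modulus by $\bar q$. The first part of \eqref{eq:trunc} therefore yields
\begin{equation}\label{eq:glue}
\El_1+\El_2\le\El+Ct\alpha+\sum_k\int_{\Sigma_s}(\bar q+|\sigma|)\,|\zeta_k|\,dx .
\end{equation}

\emph{Step 3: The error term.} The shell is covered by six slabs of width $2R$. Apply the inequality $\sup f^2\le2\int_\R|ff'|$ on the lines perpendicular to each slab. Together with the second part of \eqref{eq:trunc}, this gives
\[
\int_{\Sigma_s}\zeta_k^2\,dx\le C\|\zeta_k\|_2\|\nabla\zeta_k\|_2\le C_t\lambda\El_k .
\]
By \eqref{eq:shell}, \eqref{eq:glue} and the Cauchy--Schwarz inequality,
\[
\El_1+\El_2\le\El+Ct\alpha+C_t\sqrt{\lambda/H}\,(\alpha+\El_1+\El_2).
\]
The choice $t=1$ shows that $\El_1+\El_2\le C\alpha$ for small $r$. As the cut does not depend on $t$, we may now let $r\to0$ and then $t\to0$.
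\end{proof}

\begin{proof}[Proof of the $\Gamma$-$\liminf$]
Let $\rho_r/\alpha\weakstar\rho$. Passing to a subsequence that realizes the lower limit, we may assume $E_r(\rho_r)\le C\alpha$. Then $\rho\ge0$, and $\rho$ is finite by (C). Translate the dyadic grids by a common vector so that all faces are $|\rho|$-null. Let $\mathcal D_k$ be the finite family of open grid cubes $A\Subset\Omega\cap B_k(0)$ of side $2^{-k}$.

We have $r\lambda(\alpha)=(\alpha r^3)^{1/3}\to0$. Apply Proposition \ref{prop:cut} to the cubes of $\mathcal D_k$ in turn, each time to the remaining configuration. By (C) all parts have nonnegative energy. Hence the bound $C\alpha$ persists, and the last remainder can be dropped. By \eqref{eq:phi},
\[
\frac{E_r(\rho_r)}\alpha\ge\sum_{A\in\mathcal D_k}\frac{E_r(\rho_r|_{A_r};\R^3)}\alpha-o(1)\ge\sum_{A\in\mathcal D_k}\varphi\Big(\frac{\rho_r(A_r)}\alpha\Big)-o(1).
\]
Since $\rho_r\ge0$ and $|\rho|(\partial A)=0$, we have $\rho_r(A_r)/\alpha\to\rho(A)$. Thus
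\[
\liminf_{r\to0}\frac{E_r(\rho_r)}\alpha\ge\sum_{A\in\mathcal D_k}\varphi(\rho(A))=\int_\Omega\varphi(\theta_k)\,d|\rho|,
\]
where $\theta_k=\rho(A)/|\rho|(A)$ on each $A\in\mathcal D_k$ of positive measure and $\theta_k=0$ elsewhere. By martingale convergence, $\theta_k\to d\rho/d|\rho|$ holds $|\rho|$-almost everywhere. Fatou's lemma and the lower semicontinuity of $\varphi$ give the lower bound $E_0(\rho)$.
\end{proof}

As a $\Gamma$-limit, $E_0$ is lower semicontinuous on nonnegative measures. Applying this to $\xi\delta_x+\xi'\delta_{x'}$ as $x'\to x$ gives $\varphi(\xi+\xi')\le\varphi(\xi)+\varphi(\xi')$ for $\xi,\xi'\in[0,\infty)^N$. Outside this orthant $\varphi=+\infty$. This completes the proof of Theorem \ref{thm:B}.

\section{The Case $B=0$}\label{sec:noB}

Assume (B0). From \eqref{eq:basic} and $\eps(u)\le\eps(1)$ we get
\begin{equation}\label{eq:coulomb}
E_r(\rho)\ge\frac r{2\eps(1)}\|Q_r\rho\|_{H^{-1}}^2+(a-a_0)|\rho|(\Omega)\qquad\text{for }\rho\in\A_r(\Omega).
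\end{equation}
The upper bounds in all three regimes follow by estimating the remainder in \eqref{eq:up2} differently.

\begin{lemma}\label{lem:up}
Let $\alpha r^3\to0$ and $\alpha r\to\kappa\in[0,\infty]$. The configurations $\rho_r$ constructed for \eqref{eq:simple} satisfy
\[
E_r(\rho_r)\le\alpha\Lambda+\frac{\alpha^2r}{2\eps(1)}\|Q_0\rho\|_{H^{-1}}^2+o(\alpha+\alpha^2r).
\]
\end{lemma}

\begin{proof}
In the proof of Proposition \ref{prop:up} take $\zeta_j=\psi-c_j$. Since $B=0$, \eqref{eq:zeta} still holds, and so do \eqref{eq:up1} and \eqref{eq:up2}. Put $\Psi_r(x)=\psi(x/r)/(\alpha r)$. Then $\alpha^2r\|\nabla\Psi_r\|_2^2=\|\nabla\psi\|_2^2\le C\El$ and
\[
\frac\Rem{\alpha^2r}=\int_\Omega g_r\Psi_r\,dx-\frac{\eps(1)}2\int_{rG'}|\nabla\Psi_r|^2\,dx,\qquad
g_r=\sum_j\frac{\int q_j\,dx}{\alpha|rY_j'|}\,\mathbf 1_{rY_j'} .
\]
Since $\alpha|rY_j'|\ge1/(2\Theta)$, the functions $g_r$ are uniformly bounded. They are supported in a fixed compact set, and on each cell they have the same mass as $Q_0\rho_r/\alpha$. Hence $g_r\rightharpoonup Q_0\rho$ in $L^2$. Sobolev's inequality gives $\Rem\le C(\alpha^2r\El)^{1/2}$, so \eqref{eq:up2} implies $\El\le C(\alpha+\alpha^2r)$.

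If $\kappa=0$, this already shows $\Rem\le o(\alpha)$. If $\kappa>0$, then $\Psi_r$ is bounded in $H_0^1(\Omega)$. Along a subsequence realizing the upper limit of $\Rem/(\alpha^2r)$, let $\Psi_r\to\Psi$ weakly in $H_0^1$ and strongly in $L^2_{\mathrm{loc}}$. As $|\Omega\setminus rG'|\le C_\eta\alpha r^3\to0$, also $\mathbf 1_{rG'}\nabla\Psi_r\rightharpoonup\nabla\Psi$ in $L^2$. Therefore
\[
\limsup_{r\to0}\frac\Rem{\alpha^2r}\le\int_\Omega\Big(Q_0\rho\,\Psi-\frac{\eps(1)}2|\nabla\Psi|^2\Big)dx\le\frac1{2\eps(1)}\|Q_0\rho\|_{H^{-1}}^2 .
\]
In both cases, insert \eqref{eq:up2} into \eqref{eq:up1} and let $r\to0$, then $\eta\to0$.
\end{proof}

\subsection{The Subcritical Regime}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Now $r\lambda(\alpha)=\alpha r\to0$, so Proposition \ref{prop:cut} applies. Lemma \ref{lem:up} replaces Proposition \ref{prop:up}. The rest of Section \ref{sec:B} is unchanged.
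\end{proof}

\subsection{The Critical Regime}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\emph{Step 1: Compactness and lower bound.} Let $\tilde E_r(\rho_r)<\infty$ and blow up to $G=\Omega/r$. The distances of the molecules $y_1,\dots,y_n$ from each other and from $\partial G$ tend to infinity. Fix $\eta\in(0,1)$ and any $u$ of finite energy. For the cubes centered at $y_j$, choose $s_j\in(R,R+1/\eta)$ with $h(s_j)\le\eta\int_{K_{R+1/\eta}}(1-u)\,dx$, and set $v_j=u_{s_j}^{in}$. By \eqref{eq:fill}, $\sum_jP(v_j;\R^3)\le(1+C\eta)P(u;G)$ for small $r$. By (F), replacing $u$ by $v_j$ does not increase the Lennard-Jones energy of the $j$th molecule.

Let $q_j$, $\El_j\le C$ and $\psi_j$ be the charge density, electrical energy and potential of this molecule alone in $\R^3$, with solvent $v_j$. Let $\chi_j$ be the logarithmic cut-off around $y_j$ with $R'=R$. Since $u\le v_j$, \eqref{eq:log} gives
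\[
\int q_j\chi_j\psi_j\,dx-W(u,\chi_j\psi_j;G)\ge\El_j-C\eta .
\]
For $\Psi\in C_c^\infty(\Omega)$, test the electrical energy of the whole system with $\sum_j\chi_j\psi_j+\alpha r\,\Psi(r\,\cdot)$. The $\chi_j$ have disjoint supports, and the mixed gradient terms are bounded by $C_{\eta,\Psi}\,\alpha r^2n=o(1)n$. Add the nonelectrical terms, estimate $\eta P(u;G)$ by \eqref{eq:basic}, and take the infimum over $u$. This gives
\begin{equation}\label{eq:crit}
(1+C\eta)\frac{E_r(\rho_r)}\alpha\ge\sum_i\big(\omega_i-C\eta-o(1)\big)\frac{\rho_r^i(\Omega)}\alpha+\alpha r\int_\Omega\Big(\frac{Q_r\rho_r}\alpha\Psi-\frac{\eps(1)}2|\nabla\Psi|^2\Big)dx .
\end{equation}
Suppose $E_r(\rho_r)\le C\alpha$. With $\Psi=0$ and $\eta$ small, \eqref{eq:crit} bounds the mass of $\rho_r/\alpha$. Then \eqref{eq:coulomb} bounds $Q_r\rho_r/\alpha$ in $H^{-1}$, which proves compactness. If $\rho_r/\alpha\weakstar\rho$, then $\rho\ge0$ and $Q_r\rho_r/\alpha\to Q_0\rho$ as distributions. In \eqref{eq:crit} let $r\to0$, then $\eta\to0$, and take the supremum over $\Psi$. The result is the lower bound $E^{crit}(\rho)$.

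\emph{Step 2: Upper bound.} If $\rho\ge0$ has a density in $C_c(\Omega;\R^N)$, apply Lemma \ref{lem:up} with $\mu_i=e_i\delta_0$. The molecules stay in a compact subset of $\Omega$ and have spacing at least $(\Theta\alpha)^{-1/3}\gg\delta_r$, so this is a recovery sequence. It remains to approximate any $\rho$ with $E^{crit}(\rho)<\infty$ by such measures, vaguely and in energy.

Let $0\le\vartheta_k\le1$ be smooth functions which, on each compact subset of $\Omega$, equal $1$ for large $k$. Suppose that they are uniformly bounded multipliers on $H_0^1(\Omega)$. By duality and the density of $C_c^\infty(\Omega)$ in $H^{-1}(\Omega)$, we have $\vartheta_kQ_0\rho\to Q_0\rho$ in $H^{-1}$. Hence $E^{crit}(\vartheta_k\rho)\to E^{crit}(\rho)$.

We use this twice. First take $\vartheta_k=\vartheta(\cdot/k)$, where $\vartheta\in C_c^\infty(\R^3;[0,1])$ equals $1$ near $0$. These multipliers are bounded because $\|\nabla\vartheta_k\|_3$ is constant. So we may assume that $\supp\rho$ is bounded. Next let $\vartheta_k$ vanish near the compact set $\partial\Omega\cap\overline{\supp\rho}$, equal $1$ at distance at least $1/k$ from it, and satisfy $|\nabla\vartheta_k|\le Ck$. These multipliers are bounded by Hardy's inequality \cite{N}: under (L), for bounded $X\subseteq\Omega$,
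\[
\int_X\frac{\Psi^2}{\dist(x,\partial\Omega)^2}\,dx\le C_X\|\nabla\Psi\|_2^2\qquad\text{for all }\Psi\in H_0^1(\Omega).
\]
So we may assume $\supp\rho\Subset\Omega$. Mollification now preserves the masses and approximates $Q_0\rho$ in $H^{-1}$. A diagonal argument concludes the proof.
\end{proof}

\subsection{The Supercritical Regime}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Parts (i) and (ii) follow at once from \eqref{eq:coulomb}. For (iii), density and a diagonal argument allow us to assume $g\in C_c(\Omega)$. Represent $g^+$ by a positively charged species and $g^-$ by a negatively charged one. Then $g=Q_0\rho$ with $\rho$ as in \eqref{eq:simple}. Lemma \ref{lem:up} gives the energy bound, because $\alpha=o(\alpha^2r)$. By \eqref{eq:coulomb}, $\limsup\|Q_r\rho_r/\alpha\|_{H^{-1}}\le\|g\|_{H^{-1}}$. Since $Q_r\rho_r/\alpha\to g$ as distributions, the convergence is strong in $H^{-1}$.
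\end{proof}

\section{Conclusion and Future Directions}

The local limits with and without ions have a common cause: up to a small constant, the potential lives on a set that occupies a vanishing macroscopic volume. For screening it is enough that $B$ be convex and positive away from the origin. Regularity of $\partial\Omega$ was used only for the density argument in the critical regime.

Two questions raised in \cite{GG} are not addressed here. One is the removal of the separation condition from Theorem \ref{thm:crit}. In that regime $\lambda(\alpha)$ is comparable to $1/r$, which leaves no room for the length $H$ in Proposition \ref{prop:cut}. The other is the description of the energy of molecules that accumulate on $\partial\Omega$.

\end{document}
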